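\documentclass[prd,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\begin{document}
\def\theequation{\thesection.\arabic{equation}}
\newcommand{\DR}{\Delta_{\mathcal R}^{2}}
\newcommand{\fnl}{f_{\rm NL}}

\title{Multifield Catastrophic Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the scaling relations of catastrophic inflation to critical points with more than one light field. For any analytic two-field potential and kinetic metric, an inflaton that rolls in and lingers near an isolated, fully degenerate critical point produces density perturbations $\DR\propto N^{2L/(L-1)}$ at large $N$. The exponent $L$ is rational, and the law does not depend on how inflation ends. We find $L$ for all $D$ and $E$ singularities: it is $2$, or else $k-2$, $3$, $7/2$, $4$ for $D_k$, $E_6$, $E_7$, $E_8$. We also compute the non-Gaussianity, identify the trajectories on which universality fails, and give the e-foldings and tilt when a valley is detuned by a linear term. For any number of fields, we prove that the scale of inflation is at most $C\DR N^{-2-2/n_c}$ throughout the unfolding of a singularity with $n_c$ control parameters. This exponent is optimal.
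\end{abstract}

\maketitle

\section{Introduction}

Inflation over a small range of field space needs a potential whose slope and curvature are both unusually small. This happens when critical points merge, as they do in models of D-brane inflation \cite{delicate}. One would like to know which predictions follow from the merger alone, and which depend on the rest of the model.

Downes, Dutta and Sinha \cite{DDS} addressed this question with Arnold's classification of singularities \cite{arnold}. Degenerate critical points occur on domain walls in the space of couplings. For one field near such a wall, with $|V'|/V=\lambda_1+\lambda_3x^2$, they obtained
\begin{equation}\label{old}
\DR=\frac{V_0}{12\pi^2}\lambda_3^2N^4,\qquad N_e=\frac{\pi}{2\sqrt{\lambda_1\lambda_3}},
\end{equation}
and expressed $\lambda_3$ through the parameters of the $A_3$ and $A_4$ catastrophes. They left open the $D$ and $E$ singularities, which have two light fields, and their non-Gaussianity. Their study of attractors \cite{DDS2} also concerns one field. The folds and cusps recently found in string axion potentials \cite{GJKN} have a single vanishing Hessian eigenvalue.

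Several related results are known. A single-field hilltop of power $L+1$ has $1-n_s=2L/[(L-1)N]$ \cite{hilltop}, one of the large-$N$ classes of \cite{roest}. Stewart and Lyth obtained fractional powers by holding a second field at the bottom of a valley \cite{LS}. Particular two-field hilltops have been analyzed with both fields fluctuating \cite{twofield}, and multifield inflection points have been sampled numerically \cite{ensembles}. Ridges are known to generate non-Gaussianity \cite{ridges}. To our knowledge, there is no scaling law for a general critical point with two light fields.

Two difficulties stand in the way. The changes of variable that produce Arnold's normal forms do not preserve the kinetic term, so one cannot simply compute with the normal form. Also, a second light field can source the curvature perturbation long after horizon exit.

In this paper we overcome both. First, we derive a scaling law for every analytic two-field potential and metric, and show that an inflaton arriving from outside the critical region always obeys it. Second, we evaluate the law for all $D$ and $E$ singularities. Third, we extend the formula for $N_e$ in Eq.~\eqref{old} to their valleys. Fourth, we bound the scale of inflation by the number of control parameters, for any number of fields. As in \cite{DDS}, we work at leading order in slow roll.

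Section \ref{machinery} develops the general theory. Sections \ref{Dsec} and \ref{Esec} treat the $D$ and $E$ catastrophes, and Section \ref{valleys} treats inflation along their valleys. Section \ref{scale} concerns the scale of inflation. Two longer calculations are placed in appendices.

\section{Machinery}\label{machinery}

\subsection{Gradient Flow and Inflation}

We set $M_p=1$ and suppose that heavy fields have been integrated out. The potential $V$ and the field-space metric are real analytic near the origin. Write $V=V_0e^{-W}$ with $W(0)=0$. With a dot denoting the covariant derivative with respect to e-foldings $t$, slow roll is the gradient flow
\begin{equation}\label{flow}
\dot\phi=\nabla W,\qquad v\equiv|\nabla W| .
\end{equation}
Thus $\dot W=v^2$, and $W$ increases along every trajectory.

Let $N(\phi)$ be the number of e-foldings remaining before a final slice of uniform density. Everything that happens after the field leaves the critical region, including reheating, is encoded in the values of $N$ on a hypersurface crossing the trajectory. We call these values the \textit{exit}, and allow them to be any smooth function. Elsewhere $N$ is fixed by
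\begin{equation}\label{eik}
\nabla W\cdot\nabla N=-1 .
\end{equation}
The $\delta N$ formalism \cite{deltaN} gives
\begin{equation}\label{obs}
\DR=\frac{V}{12\pi^2}|\nabla N|^2,\qquad
1-n_s=\frac{d\ln\DR}{dN},\qquad
\alpha_s=-\frac{dn_s}{dN},\qquad
\fnl=\frac56\frac{\nabla^aN\nabla^bN\nabla_a\nabla_bN}{|\nabla N|^4}.
\end{equation}
All our results are statements about Eqs.~\eqref{flow}--\eqref{obs}. Since $V_0$ drops out of the flow, quantum diffusion at a given $N$ is negligible for small enough $V_0$. We write $A\simeq B$ when $A/B\to1$.

Until Section \ref{scale} there are two fields. Let $e$ and $\nu$ be the unit tangent and normal to a trajectory. Let the Hessian $M=\nabla\nabla W$ have components $W_{ee}$, $W_{\nu\nu}$ and $\omega\equiv W_{e\nu}$. Differentiating Eq.~\eqref{flow},
\begin{equation}
\dot v=W_{ee}v,\qquad \dot e=\omega\nu,\qquad\dot\nu=-\omega e .
\end{equation}
By Eq.~\eqref{eik} we may write $p\equiv-\nabla N=(e+Q\nu)/v$, and the gradient of Eq.~\eqref{eik} gives $\dot p=-Mp$. Hence
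\begin{equation}\label{Qeq}
\frac{dQ}{dN}=-\Gamma Q+2\omega,\qquad \Gamma\equiv W_{ee}-W_{\nu\nu},
\end{equation}
and
\begin{equation}\label{spec}
\DR=\frac{V(1+Q^2)}{12\pi^2v^2},\qquad
1-n_s=v^2+2\,\frac{W_{ee}+2\omega Q+W_{\nu\nu}Q^2}{1+Q^2}.
\end{equation}
Here $Q$ is the usual transfer from isocurvature to curvature perturbations \cite{kinematic}. The exit enters Eq.~\eqref{spec} only through the initial value of $Q$.

\subsection{Hardy Fields and Inflation}

Suppose the origin is an isolated critical point at which $M$ vanishes. Let $U$ be a small closed disc around it, and let $r$ be the distance to the origin. Call a nonconstant trajectory \textit{outgoing} if it tends to the origin as $t\to-\infty$.

Outgoing trajectories describe long inflation. Take a sequence of trajectories that spend ever longer times in $U$ and leave it at $t=0$. A subsequence converges to a trajectory that lies in $U$ for all $t\le0$. The limit is outgoing, because $U$ has no other critical point. The observables at each fixed $N$ converge as well. If the members of the sequence entered $U$ from its exterior, we say that the limit is \textit{reached from outside}.

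We use two results of Kurdyka, Mostowski and Parusi\'nski \cite{KMP} on a trajectory of a planar analytic gradient flow that tends to the origin.
\begin{itemize}
\item It either lies in a given analytic set or meets it finitely often (their Proposition 2.1).
\item For some rational $L$, the ratio $|W|/r^{L+1}$ stays between two positive constants along it (their Proposition 6.2).
\end{itemize}
Both hold for any analytic metric, since in isothermal coordinates its trajectories are the Euclidean ones, reparametrized. Here $L\geq2$ because $W=O(r^3)$.

By the first result, every analytic function is eventually nonzero or identically zero along an outgoing trajectory. Ratios of such functions therefore form a \textit{Hardy field}: a field of germs at $N=\infty$ that is closed under differentiation. One may adjoin real algebraic functions and solutions of first-order linear differential equations, and still have a Hardy field \cite{rosenlicht}. All the quantities above, including $Q$, thus lie in one Hardy field.

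Every element of a Hardy field has a limit in $[-\infty,\infty]$, so l'H\^opital's rule can be used in both directions. In particular, if $F$ has a finite limit then $N\,dF/dN\to0$. If $F\simeq cN^\chi$ with $\chi\ne0$, then $dF/dN\simeq\chi F/N$.

It follows that $e$ has a limit, so $\dot r\simeq v$. The ratio $W/r^{L+1}$ has a positive limit, which we call $\lambda/(L+1)$. Since $\dot W=v^2$, l'H\^opital's rule gives $v\simeq\lambda r^L$. Integrating,
\begin{equation}\label{bg}
r\simeq[(L-1)\lambda N]^{-1/(L-1)},\qquad
v\simeq\lambda^{-1/(L-1)}[(L-1)N]^{-\beta},\qquad
\beta\equiv\frac{L}{L-1}\in(1,2].
\end{equation}
This rate for $r$ is known in greater generality \cite{CH}. The Hardy field allows us to differentiate it. The turn rate $\omega$ is the derivative of the convergent direction angle of $e$, up to a connection term of order $v=o(1/N)$. Therefore
\begin{equation}\label{hess}
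NW_{ee}\to\beta,\qquad N\omega\to0,\qquad NW_{\nu\nu}\to\sigma\in[-\infty,\infty],
\end{equation}
where the last limit defines $\sigma$. Positive $\sigma$ means that the transverse direction is tachyonic.

We need one estimate for linear equations. Suppose $\sigma<\beta$, so that $N\Gamma\to\beta-\sigma>0$. If $F$ and $S$ lie in the Hardy field and $m>0$, then for every $\varepsilon>0$
\begin{equation}\label{lemma}
\frac{dF}{dN}=-m\Gamma F+S\quad\Longrightarrow\quad
F=O\big(|S|/\Gamma+N^{m(\sigma-\beta)+\varepsilon}\big).
\end{equation}
For $\sigma=-\infty$ the last term stands for any inverse power of $N$. To prove this for $F\neq0$, let $\chi=\lim N\,d\ln|F|/dN$. If $\chi\le m(\sigma-\beta)$, the last term bounds $F$. Otherwise $S/F=d\ln|F|/dN+m\Gamma$ eventually exceeds a positive multiple of $\Gamma$, and the first term bounds $F$.

\subsection{Universal Scaling Relations}

The spectrum is decided by comparing $\sigma$ with $\beta$. If $\sigma<\beta$, Eqs.~\eqref{Qeq}, \eqref{hess} and \eqref{lemma} give
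\begin{equation}\label{Qest}
Q=O\big(|\omega|/\Gamma+N^{\sigma-\beta+\varepsilon}\big)\to0
\end{equation}
for every exit. Then $\DR\simeq V_0/(12\pi^2v^2)$, and differentiating gives the tilt and running.

If $\sigma>\beta$, the homogeneous solution $J=\exp(-\int\Gamma\,dN)$ grows at least as a positive power of $N$. Hence $d(Q/J)/dN=2\omega/J$ is integrable, and $Q/J$ has a finite limit. This limit vanishes for exactly one initial value of $Q$. For all other exits $|Q|\to\infty$, and Eq.~\eqref{spec} gives $1-n_s\simeq2W_{\nu\nu}$.

An inflaton arriving from outside cannot be in the second case. Suppose that $\sigma>1$, and choose $\sigma'$ with $1<\sigma'<\min(\sigma,\beta)$. The third derivatives of $W$ are bounded. By Eq.~\eqref{hess}, there is then an $\varepsilon>0$ such that, for large $N$, both eigenvalues of $M$ exceed $\sigma'/N$ within distance $\varepsilon/N$ of the point $\phi(N)$ on our trajectory.

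Let a second trajectory lie at distance $d<\varepsilon/N$ from $\phi(N)$. The rate $\dot d$ is the integral of the tangential component of $M$ along the connecting geodesic, so $\dot d\geq\sigma'd/N$. Thus $N^{\sigma'}d$ does not increase toward the past, and $d<\varepsilon/N$ persists. Every nearby trajectory therefore stays in $U$ for all earlier times, and cannot have entered from the exterior. This proves that $\sigma\le1<\beta$ on any trajectory reached from outside.

Together with the calculation of $\fnl$ in Appendix \ref{appNG}, we have the following.

\medskip
\noindent\textbf{Result 1.} \textit{Every outgoing trajectory has a rational exponent $L\ge2$ and a coefficient $\lambda>0$ with $v\simeq\lambda r^L$. If $\sigma<\beta$, and in particular if the trajectory is reached from outside, then for every exit, as $N\to\infty$,}
\begin{equation}\label{law}
\DR\simeq\frac{V_0}{12\pi^2}\,\lambda^{2/(L-1)}\big[(L-1)N\big]^{2L/(L-1)},\qquad
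1-n_s\simeq\frac{2L}{(L-1)N},\qquad
\alpha_s\simeq-\frac{2L}{(L-1)N^2},
\end{equation}
\textit{and $\fnl\to0$. If $\sigma>\beta$, then for all exits except those obeying one linear condition, $1-n_s\simeq2W_{\nu\nu}$ and $\fnl$ tends to a constant. The exit can give this constant any value.}
\medskip

The first relation in Eq.~\eqref{old} is the case $L=2$. For any $\sigma$, Eq.~\eqref{spec} shows that $\DR$ grows at least as fast as $N^{2\beta}$. The limit of $N(1-n_s)$ exists in the Hardy field, so
\begin{equation}\label{nogo}
\lim_{N\to\infty}N(1-n_s)\geq\frac{2L}{L-1}>2
\end{equation}
for every outgoing trajectory and every exit.

\subsection{ADE Classification of Trajectories}

It remains to find $L$. At a $D$ or $E$ singularity the cubic part $W_3$ of $W$ is nonzero. It has distinct linear factors for $D_4$, a double factor for $D_{k\ge5}$, and a triple factor for $E_k$ \cite{arnold}.

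Let $n$ be the limiting direction of an outgoing trajectory. Along it, $\nabla W=r^2[\nabla W_3(n)+o(1)]$. If $\nabla W_3(n)\neq0$, then $L=2$, and we call the trajectory a \textit{cubic ray}. Otherwise it is tangent to the line on which the repeated factor vanishes.

In the latter case we use Fermi coordinates based on the geodesic tangent to that line. The metric is $dx^2+h^2dy^2$ with $h=1+O(x^2)$. We orient $y$ so that $y>0$ on the trajectory, where $x=o(y)$. We shall also shift to $z=x-\zeta(y)$, with $\zeta=O(y^2)$ chosen below. With partial derivatives taken in the coordinates $(z,y)$, the flow is exactly
\begin{equation}\label{zy}
\dot y=h^{-2}(W_y-\zeta'W_z),\qquad\dot z=W_z-\zeta'\dot y .
\end{equation}
The angle $\psi$ between $e$ and $\partial_y$ tends to zero, so $v\simeq\dot y$ and $r\simeq y$. The lines of constant $y$ are geodesics, which gives
\begin{equation}\label{Wzz}
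W_{zz}=W_{\nu\nu}\cos^2\psi+W_{ee}\sin^2\psi+O(|\omega|).
\end{equation}
Hence $W_{\nu\nu}\simeq W_{zz}$ whenever $N|W_{zz}|\to\infty$. We call such a trajectory a \textit{valley} if $\sigma=-\infty$ and a \textit{ridge} if $\sigma=+\infty$.

The next two sections and Appendix \ref{appNG} establish the classification.

\medskip
\noindent\textbf{Result 2.} \textit{At a $D$ or $E$ singularity with any analytic metric, an outgoing trajectory is either a cubic ray or has the exponent $L$ listed for its class in Table \ref{tab}. If it is reached from outside, it obeys Eq.~\eqref{law} and $\fnl\simeq\frac5{12}(1-n_s)$ for every exit.}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccl}
 & $L$ & $N(1-n_s)$ & $N\fnl$ & $1-n_s$ when the exit dominates\\ \hline
$A_k$ (one field) & $k$ & $\frac{2k}{k-1}$ & $\frac{5k}{6(k-1)}$ & does not occur\\
cubic ray & $2$ & $4$ & $5/3$ & $2\sigma/N$ ($D_4^+$ only, $\sigma>2$)\\
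$D_k$, $k\ge5$ & $k-2$ & $\frac{2(k-2)}{k-3}$ & $\frac{5(k-2)}{6(k-3)}$ & $\propto N^{-1/(k-3)}$ on a ridge\\
$E_6$ & $3$ & $3$ & $5/4$ & $\propto N^{-3/4}$ on a ridge\\
$E_7$ & $7/2$ & $14/5$ & $7/6$ & no outgoing ridge\\
$E_8$ & $4$ & $8/3$ & $10/9$ & $\propto N^{-2/3}$ on a ridge\\
\end{tabular}
\end{ruledtabular}
\caption{Large-$N$ predictions at the simple singularities. The third and fourth columns apply to trajectories reached from outside. The first row is the known hilltop result \cite{hilltop}. The ridge entries for $E_6$ and $E_8$ assume $\gamma\neq0$ in Eq.~\eqref{Enf}.}
\label{tab}
\end{table}

The exponent of each class is its \L ojasiewicz exponent, a classical invariant \cite{teissier}. By inspection, $L+1=\mathsf h/(m_2-1)$, where $\mathsf h$ is the Coxeter number of the corresponding Lie algebra and $m_2$ is its second exponent.

\section{$D_k$: The Umbilic Catastrophes}\label{Dsec}

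\subsection{$D_4$ Inflation}

At $D_4$ there is no repeated factor, so every outgoing trajectory is a cubic ray. On any cubic ray the velocity is asymptotically radial, so $\nabla W_3(n)=\lambda n$. In orthonormal coordinates with $x$ along $n$,
\begin{equation}\label{cubic}
W_3=\lambda\Big(\frac{x^3}{3}+\frac{\sigma}{2}xy^2+\frac{\kappa}{3}y^3\Big).
\end{equation}
The coefficient $\sigma$ is the one in Eq.~\eqref{hess}, because $r\simeq1/(\lambda N)$.

The discriminant of this cubic is a positive multiple of $-(\sigma^3+2\kappa^2)$. It is negative when $\sigma>0$, so $W_3$ then has one real and two complex factors. This is the hyperbolic umbilic $D_4^+$. In every other class, cubic rays have $\sigma\le0$ and obey Eq.~\eqref{law}.

For $D_4^+$ every $\sigma>0$ occurs. Take a flat metric and $W=W_3$ with $\kappa=0$, so that the positive $x$ axis is a trajectory. When $\sigma>2$, a generic exit gives $1-n_s\simeq2\sigma/N$. These potentials differ only by a rescaling of $y$, which Arnold's classification ignores. The singularity class therefore does not fix the spectrum for arbitrary initial conditions. Universality is restored when the field arrives from outside.

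\subsection{$D_k$ Valley Structure}

For $k\geq5$ we have $W_3=x^2(ay+bx)$ with $a\ne0$. The curve $\partial_xW=0$ has a smooth branch tangent to the $y$ axis, which we take as $x=\zeta(y)$. Then
\begin{equation}
W=f(y)+z^2\big(ay+bz+O(r^2)\big),\qquad f'=\lambda y^{k-2}+O(y^{k-1}),\quad\lambda\neq0 .
\end{equation}
The order of $f$ is what defines $D_k$. For $z=o(y)$, Eq.~\eqref{zy} becomes
\begin{equation}\label{Dflow}
\dot y=(\lambda+o(1))y^{k-2}+O(z^2+y^2|z|),\qquad
\dot z=(2a+o(1))yz+O(y^{k-1}).
\end{equation}

Suppose $|z|/y^{k-2}\to\infty$. Then $\dot z/z\simeq2ay$ while $\dot y/y=o(y)$, so $\ln|z|/\ln y$ diverges by l'H\^opital's rule. This contradicts $y^{k-2}<|z|<y$. Hence $z=O(y^{k-2})$, and
\begin{equation}
\dot y\simeq\lambda y^{k-2},\qquad W_{\nu\nu}\simeq2ay .
\end{equation}
An outgoing trajectory requires $\lambda>0$ and has $L=k-2$. Since $Ny\to\infty$, it is a valley for $a<0$ and a ridge for $a>0$. On the ridge, $1-n_s\simeq4ay\propto N^{-1/(k-3)}$ for a generic exit.

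\section{$E_k$: The Exceptional Catastrophes}\label{Esec}

\subsection{$E_k$ Valley Structure}

Now $W_3=bx^3/3$, and we orient $x$ so that $b>0$. Take $x=\zeta(y)$ to be the smooth curve $\partial_x^2W=0$. Then
\begin{equation}\label{Enf}
W=f(y)+g(y)z+z^3\big(b/3+O(r)\big),\qquad g=-\gamma y^j+O(y^{j+1}).
\end{equation}
The three classes are distinguished by the orders of $f$ and $g$ \cite{arnold}:
\begin{eqnarray}
E_6&:&\quad j=3,\quad f'\simeq\lambda y^3,\quad\lambda\neq0,\nonumber\\
E_7&:&\quad j=3,\quad f'=O(y^4),\quad\gamma\ne0,\\
E_8&:&\quad j=4,\quad f'\simeq\lambda y^4,\quad\lambda\neq0.\nonumber
\end{eqnarray}
For $E_6$ and $E_8$, $\gamma$ depends on the metric and may vanish. For $z=o(y)$, Eq.~\eqref{zy} becomes
\begin{equation}\label{Eflow}
\dot y=f'+g'z+O(y^{j+1}+yz^2),\qquad
\dot z=(b+o(1))z^2-(\gamma+o(1))y^j .
\end{equation}
In all three classes $\dot y=O(y^j+yz^2)$.

Set $u=z/y^{j/2}$. If $|u|\to\infty$, then $\dot z/z\simeq bz$ while $\dot y/y=o(|z|)$. As before $\ln|z|/\ln y$ diverges, which contradicts $y^{j/2}<|z|<y$. So $u$ has a finite limit $u_0$. By l'H\^opital's rule $\dot z=O(y^{j/2-1}\dot y)=o(y^j)$, and Eq.~\eqref{Eflow} forces
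\begin{equation}
bu_0^2=\gamma,\qquad W_{zz}=(2bu_0+o(1))\,y^{j/2}.
\end{equation}

For $E_6$ and $E_8$, the term $f'$ dominates $\dot y$. An outgoing trajectory therefore requires $\lambda>0$, and has $L=3$ and $L=4$ respectively. If $\gamma>0$, the root $u_0<0$ is a valley and the root $u_0>0$ is a ridge. On the ridge, $1-n_s\propto y^{j/2}$ for a generic exit, which gives the entries of Table \ref{tab}.

\subsection{$E_7$ Inflation}

For $E_7$ the term $g'z$ dominates instead, and $\dot y\simeq-3\gamma u_0y^{7/2}$. Exactly one half of the $y$ axis has $\gamma>0$. On it, only the root $u_0<0$ is outgoing, and it is a valley with
\begin{equation}
L=\frac72,\qquad\lambda=3\gamma^{3/2}b^{-1/2}.
\end{equation}
For example, take canonical fields with the quartic potential $V=V_0(1-x^3/3+xy^3)$. The valley is $x\simeq-y^{3/2}$, and
\begin{equation}
\DR\simeq\frac{3^{4/5}V_0}{12\pi^2}\Big(\frac{5N}{2}\Big)^{14/5},\qquad
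1-n_s\simeq\frac{14}{5N},\qquad\fnl\simeq\frac{7}{6N}.
\end{equation}
No analytic single-field critical point gives this exponent. Eliminating $x$ in this example is the construction of \cite{LS}. Our derivation shows that the answer survives the fluctuations of $x$, whose mass vanishes at the origin, as well as arbitrary higher-order terms, kinetic terms and exits.

\section{Valley Inflation}\label{valleys}

The preceding sections gave necessary conditions for a valley: $\lambda>0$, together with $a<0$ for $D_k$ or $\gamma>0$ for $E_k$. They hold on one half-axis for every $E_7$ singularity. We assume them throughout this section.

\subsection{Reaching the Valley}

We first show that a valley exists and is reached from outside. For small $y_0$, consider the region $0<y\le y_0$ with $|z|\le y^{5/4}$ for $D_k$, or with $-y^{5/4}\le z\le0$ for $E_k$. By Eqs.~\eqref{Dflow} and \eqref{Eflow}, the flow points inward on both curved or straight sides bounding $z$. On the side $z=-y^{5/4}$ we have $W<0$, since $W\simeq ay^{7/2}$ for $D_k$ and $W\simeq-by^{15/4}/3$ for $E_k$.

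A trajectory through a point of that side cannot be outgoing, so it entered $U$ from the exterior. It cannot tend to the origin inside the region either. The analysis above applies equally to incoming trajectories, and would give $\dot y\simeq\lambda y^L>0$. It therefore leaves through $y=y_0$.

Take $U$ inside the strip $|y|<y_0$, and let the starting point approach the origin. The time spent in $U$ then diverges. The limiting outgoing trajectory lies in the region, so it is a valley.

\subsection{Leaving the Domain Wall}

We now detune the singularity as in \cite{DDS}, by $W\to W+\lambda_1y$ with small $\lambda_1\geq0$. Let $\ell=1$ and $u=z/y^{k-3}$ for $D_k$. Let $\ell=j/2$ and $u=z/y^{j/2}$ for $E_k$. In each case $L-1-\ell\geq1/2$. Introduce
\begin{equation}
s=y^{1/2},\qquad\rho=\frac{\lambda_1}{\lambda y^L},\qquad d\tau=y^\ell dt,
\end{equation}
and restrict $\rho$ to any fixed bounded interval. Eq.~\eqref{zy} becomes an analytic system in $(s,u,\rho)$,
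\begin{equation}
\frac{du}{d\tau}=\left\{\begin{array}{ll}2au+O(s)&(D_k)\\ bu^2-\gamma+O(s)&(E_k)\end{array}\right.,\qquad
\frac{ds}{d\tau}=O(s^2),\qquad\frac{d\rho}{d\tau}=O(s).
\end{equation}
Rescaling $s$ by a small constant puts this in slow-fast form. Let $u_0$ be the valley root, which is zero for $D_k$. The fast eigenvalue there is negative.

By Fenichel's theorem \cite{fenichel}, there is an attracting invariant surface $u=u_0+O(s)$ with any desired finite degree of smoothness. For each $\lambda_1$ it contains one trajectory, the detuned valley. (At $\lambda_1=0$ the same theorem, with a positive eigenvalue, proves that the ridges exist.)

On this surface $x/y^{3/2}$ and $\dot y/y^L$ are smooth functions of $(s,\rho)$, and
\begin{equation}
\dot y=(\lambda_1+\lambda y^L)(1+O(s)).
\end{equation}
The time derivative acts as $(\dot y/y)(\frac12s\partial_s-L\rho\partial_\rho)$, so these estimates can be differentiated. Uniformly in $\lambda_1$ we find
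\begin{equation}
v=(\lambda_1+\lambda y^L)(1+O(s)),\qquad W_{ee}=L\lambda y^{L-1}(1+O(s)),\qquad\omega=O(y^{L-1/2}).
\end{equation}
By Eq.~\eqref{Wzz}, $\Gamma$ and $-W_{\nu\nu}$ are asymptotic to a positive multiple of $y^\ell$.

Suppose the gradient of the exit stays bounded as $\lambda_1\to0$. For large $C$, the function $Cy^{L-1/2-\ell}$ is a supersolution of Eq.~\eqref{Qeq}, since its logarithmic derivative is $O(y^{L-1})=o(\Gamma)$. Hence $|Q|\le Cy^{L-1/2-\ell}$. All terms containing $Q$ in Eq.~\eqref{spec} are then negligible, and $1-n_s\simeq2L\lambda y^{L-1}$. Integrating $dN=-dy/\dot y$ completes the calculation.

\medskip
\noindent\textbf{Result 3.} \textit{On a detuned $D$ or $E$ valley, let $\lambda_1\to0^+$ at fixed $Y=(\lambda/\lambda_1)^{1/L}y>0$, and put $I(Y)=\int_Y^\infty dY'/(1+Y'^L)$. Then, independently of the exit,}
\begin{equation}\label{off}
N\simeq\frac{I(Y)}{\lambda^{1/L}\lambda_1^{(L-1)/L}},\qquad
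\DR\simeq\frac{V_0}{12\pi^2\lambda_1^2(1+Y^L)^2},\qquad
N(1-n_s)\to2LY^{L-1}I(Y).
\end{equation}
\medskip

Letting $Y\to0$ afterwards gives the number of e-foldings available in the valley,
\begin{equation}\label{Ne}
N_e\simeq\frac{\pi}{L\sin(\pi/L)}\,\lambda^{-1/L}\lambda_1^{-(L-1)/L}.
\end{equation}
Setting $L=2$ recovers the second relation in Eq.~\eqref{old}.

Detuning matters for observations. For $N\le60$, the limiting value in Eq.~\eqref{nogo} corresponds to $n_s<0.967$. This is below the value $0.9743\pm0.0034$ from ACT, Planck and DESI \cite{ACT}. In contrast, $N(1-n_s)$ in Eq.~\eqref{off} takes every value between $0$ and $2L/(L-1)$ as $Y$ varies. Every valley can thus accommodate the measured $N(1-n_s)\approx1.4$, with $V_0$ fixed by the amplitude.

\section{Scale of Inflation and Control Parameters}\label{scale}

We finally allow any number of fields, any small change in the couplings, and any trajectory. Let $W_c$ be an analytic family with couplings $c$ and $W_c(0)=0$. Suppose $W_0$ has a critical point at the origin with finite Milnor number $\mu\geq2$. This is the number of complex critical points into which it splits. The full unfolding has $n_c=\mu-1$ control parameters \cite{arnold}.

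Appendix \ref{appcrit} gives a neighborhood $U$ of the origin and a constant $K$ with the following property. For all small $c$ and all $\delta>0$, the values of $W_c$ on $\{\phi\in U:v\le\delta\}$ are covered by $\mu$ intervals of length $K\delta^{1+1/\mu}$.

Along a trajectory $W_c$ increases, and $dt=dW_c/v^2$. The time spent in $U$ with $\delta\le v\le2\delta$ is therefore at most $\mu K(2\delta)^{1+1/\mu}/\delta^2$. Summing over the shells $2^i\delta\le v\le2^{i+1}\delta$, the time spent with $v\geq\delta$ is at most a constant times $\delta^{-(\mu-1)/\mu}$.

Now Eq.~\eqref{eik} implies $|\nabla N|\geq1/v$. Wherever $\DR\le\mathcal A$, we thus have $v^2\geq V/(12\pi^2\mathcal A)$. Shrinking $U$ so that $V\geq V_0/2$, we obtain our last result.

\medskip
\noindent\textbf{Result 4.} \textit{There is a constant $C$, independent of the small couplings $c$, the trajectory and the exit, with the following property. If $\DR\le\mathcal A$ during $N$ e-foldings spent in $U$, then}
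\begin{equation}\label{bound}
V_0\le C\,\mathcal A\,N^{-2\mu/(\mu-1)}=C\,\mathcal A\,N^{-2-2/n_c}.
\end{equation}
\medskip

The exponent cannot be improved, since the $A_\mu$ hilltop $W=y^{\mu+1}/(\mu+1)$ attains it. Lyth's argument \cite{lyth}, which uses only the field range, gives $N^{-2}$. Eq.~\eqref{bound} shows how much more a finite number of control parameters implies.

At $c=0$, Appendix \ref{appcrit} gives $|W|=O(v^{1+1/\mu})$. Hence $L\le\mu$ in Result 1, and the right side of Eq.~\eqref{nogo} is at least $2+2/n_c$.

\section{Conclusion}

The scaling relations of \cite{DDS} are the first case of a more general structure. We have obtained

\textit{(i)} A scaling law for every isolated analytic critical point with two massless fields. It holds for any kinetic metric and any exit, provided the inflaton arrives from outside.

\textit{(ii)} Its exponents and non-Gaussianity for all $D$ and $E$ singularities. Order-one $\fnl$ at large $N$ requires an unstable transverse direction with $\sigma\geq\beta$, and hence a field that starts in the critical region.

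\textit{(iii)} The e-foldings, amplitude and tilt of linearly detuned valleys, which can accommodate the observed spectrum.

\textit{(iv)} A bound on the scale of inflation with the optimal exponent, valid for any number of fields throughout the unfolding.

The laws in \textit{(i)}--\textit{(iii)} are asymptotic. Their corrections can decay slowly, and should be checked in any particular model at $N\approx55$. For three or more light fields, or for detunings other than the linear one, we have proved only the bound \textit{(iv)}. Finding the full spectrum in those cases remains open.

\appendix

\section{Non-Gaussianity}\label{appNG}

\subsection{The Second Variation}

Let $P=\nabla\nabla N$. The gradient of Eq.~\eqref{eik} is $P\,\nabla W=Mp$. Hence $v^2P_{ee}=W_{ee}+\omega Q$ and $B\equiv v^2P_{e\nu}=\omega+W_{\nu\nu}Q$. With $R\equiv v^2P_{\nu\nu}$,
\begin{equation}\label{fnl}
\fnl=\frac56\,\frac{W_{ee}+\omega Q+2BQ+RQ^2}{(1+Q^2)^2}.
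\end{equation}
Differentiate $P\,\nabla W=Mp$ along $\nu$ and contract with $\nu$. Commuting derivatives produces a curvature term of order $v|p|$, so
\begin{equation}
\frac{d}{dt}P_{\nu\nu}=-2W_{\nu\nu}P_{\nu\nu}-4\omega P_{e\nu}+(\nabla_\nu M)(p,\nu)+O(v|p|).
\end{equation}
Equivalently,
\begin{equation}\label{Req}
\frac{dR}{dN}=-2\Gamma R+4\omega B-v(\nabla_\nu M)(e+Q\nu,\nu)+O\big(v^2(1+|Q|)\big).
\end{equation}
The exact coefficients lie in our Hardy field, so we may adjoin $R$.

Suppose $\sigma>\beta$ and $Q/J$ has a nonzero limit. Then $B=O(J)$, and $d(R/J^2)/dN=O\big((|\omega|+v)/J\big)$ is integrable. By Eq.~\eqref{fnl}, $\fnl\to\frac56\lim R/Q^2$, which is finite. Changing the second derivative of the exit leaves $Q$ fixed and adds an arbitrary multiple of $J^2$ to $R$. The limit can therefore take any value.

Suppose instead that $\sigma<\beta$. Since $Q\to0$, we have $B=dQ/dN+W_{ee}Q-\omega=o(1/N)$. Commuting derivatives once more,
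\begin{equation}
v(\nabla_\nu M)(e,\nu)=\frac{d}{dt}W_{\nu\nu}+2\omega^2+O(v^2)=O(\Gamma/N).
\end{equation}
For finite $\sigma$, the last step holds because $NW_{\nu\nu}$ converges. For $\sigma=-\infty$, it holds because $|W_{\nu\nu}|$ lies between $1/N$ and $1$, so its logarithmic derivative is $O(1/N)$.

The source in Eq.~\eqref{Req} is thus $O(\Gamma/N+v|Q|)$, and Eq.~\eqref{lemma} gives
\begin{equation}\label{Rest}
R=O\big(1/N+v|Q|/\Gamma+N^{2(\sigma-\beta)+\varepsilon}\big).
\end{equation}
Since $v/\Gamma=O(Nv)=O(r)$, we find $R\to0$ and $\fnl\to0$. This completes Result 1.

\subsection{The Simple Singularities}

By Eq.~\eqref{fnl}, $\fnl\simeq5\beta/(6N)$ whenever $RQ^2=o(1/N)$. We check this for $\sigma\le1$. Recall that $1/N$ is comparable to $r^{L-1}$, and $N^{1-\beta}$ is comparable to $r$. Eqs.~\eqref{Qest} and \eqref{Rest} become
\begin{equation}
Q=O\big(|\omega|/\Gamma+r^{1-\varepsilon}\big),\qquad
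R=O\big(1/N+r|Q|+r^{2-\varepsilon}\big).
\end{equation}

On a cubic ray, $r=O(1/N)$, so $R=O(1/N)$. On a $D_k$ valley, $\sigma=-\infty$ and $v/\Gamma=O(r^{L-1})$, so Eq.~\eqref{Rest} again gives $R=O(1/N)$. In both cases $Q\to0$ suffices.

For $E_k$ we have $x=O(y^{j/2})$. Differentiating in the Hardy field gives $\psi=O(r^{j/2-1})$ and $\omega=O(r^{j/2-1}/N)$. The three classes then give
\begin{eqnarray}
E_6&:&\quad Q=O(r^{1/2}),\quad R=O(r^{3/2}),\quad RQ^2=o(r^2),\nonumber\\
E_7&:&\quad Q=o(r^{1/2}),\quad R=O(r^{3/2}),\quad RQ^2=o(r^{5/2}),\\
E_8&:&\quad Q=O(r^{1-\varepsilon}),\quad R=O(r^{2-\varepsilon}),\quad RQ^2=o(r^3).\nonumber
\end{eqnarray}
For $E_7$ we used $N\Gamma\to\infty$. Each line gives $RQ^2=o(1/N)$, which completes Result 2.

\section{Nearly Critical Values}\label{appcrit}

Bounds on nearly critical values go back to Yomdin \cite{yomdin}. Branched coverings were used in \cite{denkowski} to obtain uniform gradient inequalities in families with constant $\mu$. We need a version in which the critical point is allowed to split.

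Complexify the fields, and let $F_c$ be the vector of partial derivatives of $W_c$. On real fields, $|F_c|$ is uniformly comparable to $v$. Choose a closed complex ball $\mathcal B$ in which the origin is the only zero of $F_0$. Choose $\eta>0$ with $|F_c|>\eta$ on $\partial\mathcal B$ for all small $c$. Over the ball $|\xi|<\eta$, the map $F_c$ is then a branched covering of degree $\mu$.

For a field coordinate $w$, form the polynomial
\begin{equation}
\Pi(w;\xi)=\prod_{\phi\in F_c^{-1}(\xi)}\big(w-w(\phi)\big),
\end{equation}
counting multiplicities. Its coefficients are holomorphic in $\xi$ and bounded independently of $c$. By Cauchy's estimates they are uniformly Lipschitz for $|\xi|\le\eta/2$.

If $|F_c(\phi)|\le\delta\le\eta/2$, it follows that $|\Pi(w(\phi);0)|\le K_1\delta$. So $w(\phi)$ lies within $(K_1\delta)^{1/\mu}$ of one of $\mu$ fixed roots. A connected subset of $\mu$ discs has diameter at most the sum of their diameters. Every connected subset of $\{|F_c|\le\delta\}$ therefore has diameter at most $K_2\delta^{1/\mu}$, with $K_2$ independent of $c$.

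The branch locus has real codimension at least two. For almost every $\xi=F_c(\phi)$, the segment $\{q\xi:0<q\le1\}$ avoids it, and lifts to a smooth path $\phi(q)$ with $\phi(1)=\phi$. As $q\to0$, the path converges to one of the critical points $\phi_*$. Since $dW_c=q\,\xi\cdot d\phi$ along it, integration by parts gives
\begin{equation}
|W_c(\phi)-W_c(\phi_*)|=\Big|\int_0^1\xi\cdot\big(\phi-\phi(q)\big)\,dq\Big|\le K_2|\xi|^{1+1/\mu}.
\end{equation}
The map $F_c$ is open, so such points $\phi$ are dense. By continuity, every $\phi$ with $|F_c(\phi)|<\eta/2$ has $W_c(\phi)$ within $K_2|F_c(\phi)|^{1+1/\mu}$ of one of at most $\mu$ critical values. Taking $U$ to be a real neighborhood on which $|F_c|<\eta/2$ gives the statement used in Section \ref{scale}.

\end{document}
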